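\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[A logarithmic threshold in the Bramson-Kalikow model]{A logarithmic threshold for phase transition in the Bramson-Kalikow model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the Bramson-Kalikow model has several $g$-measures as soon as its variations satisfy $v_n\ge C\log\log\log n/\log n$ for large $n$. The constant is explicit and nothing else is assumed. The previous explicit criterion applies only if $v_n\ge c\,2^{-\log^* n}$. Our condition is optimal up to the triple logarithm: whenever $\liminf v_n\log n=0$, one can obtain uniqueness by making the memory windows longer, although this increases the variations.
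\end{abstract}

\section{Introduction}

A $g$-measure is the law of a stationary chain whose transition probabilities may depend on the whole past. For a positive continuous function $g$, it is unique if the variations of $g$ are square summable \cite{JO}, and also slightly beyond that range \cite{BCJO}. The first example of non-uniqueness is the majority model of Bramson and Kalikow \cite{BK}, studied further in \cite{Lac,Fri,GT,GGT}. Berger, Hoffman and Sidoravicius \cite{BHS} built a different, non-attractive example with variations in $\ell^{2+\eta}$. For that example Dias and Friedli \cite{DF} located the critical exponent.

This article concerns the Bramson-Kalikow (BK) model. The closest earlier work is that of Gallesco, Gallo and Takahashi \cite{GGT}, who gave an explicit sufficient condition for non-uniqueness and asked for a matching uniqueness result. Their condition forces the variations to be at least $c\,2^{-\log^*n}$, where $\log^*$ is the iterated logarithm. For geometric weights, the memory windows must then grow like a tower.

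Theorem \ref{theo:main} replaces this rate by $\log\log\log n/\log n$. In particular, every sequence of weights admits a phase transition, and for geometric weights doubly exponential windows suffice. Theorem \ref{theo:unique} shows that no lower bound on the variations of order $o(1/\log n)$ is sufficient. Together they give the exact exponent at which the phase transition becomes robust under enlargement of the windows.

As in \cite{BK,Lac,GGT}, we view the long windows as an external field acting on the short ones. The estimates of \cite{GGT} wait for the short windows to regenerate, which takes exponentially long. We avoid mixing estimates altogether. Whenever the partial sums of the chain reach a local maximum, the chain dominates a symmetric chain restarted from zero. A sharp threshold argument in the spirit of \cite{KKL,BKKKL,FK} then shows that a field $H$ makes a window of length $m$ positive, except with probability of order $m^{-cH}$. Theorem \ref{theo:unique} comes from a metastability analysis of a single group of windows.

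Section \ref{sec:main} contains the definitions and results. The couplings and the influence estimates are in Section \ref{sec:tools}. We prove Theorem \ref{theo:main} and the corollaries in Section \ref{sec:proof1}, and Theorem \ref{theo:unique} in Section \ref{sec:proof2}.

\section{Notation, definitions and main results}\label{sec:main}

Logarithms are natural, $\sgn 0=0$, and intervals of times are intervals of integers. Fix $\epsilon\in(0,1/2)$ and put $\beta=1-2\epsilon$. Let $(\lambda_j)_{j\ge1}$ be positive \emph{weights} with sum $1$. Let $(m_j)_{j\geq1}$ be an increasing sequence of positive odd integers, the \emph{windows}. The BK model is the function
\[
p(x)=\frac12\Big(1+\beta x_0\sum_{j\ge1}\lambda_j\sgn\sum_{i=1}^{m_j}x_{-i}\Big),\qquad x\in\{-1,+1\}^{\Z_-}.
\]
For a sequence $X$, write $M_j(t)=\sgn\sum_{i=1}^{m_j}X_{t-i}$. A \emph{$p$-measure} is the law of a stationary $\pm1$-valued process with
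\[
\E[X_t\mid X_{t-1},X_{t-2},\ldots]=\beta\sum_{j\ge1}\lambda_jM_j(t).
\]
We set
\[
\Lambda_k=\sum_{j>k}\lambda_j,\qquad v_n=\beta\sum_{j:\,m_j>n}\lambda_j .
\]
The number $v_n$ is the \emph{variation} of $p$, that is, the supremum of $|p(x)-p(y)|$ over all $x,y$ that agree on $[-n,0]$. It equals $\beta\Lambda_k$ for $m_k\le n<m_{k+1}$.

\begin{theo}\label{theo:main}
If
\begin{equation}\label{eq:test}
\sum_{n\ge2}\frac{1}{n^{1+v_n/4000}\,\log n}<\infty,
\end{equation}
then there are multiple $p$-measures. In particular, this is the case if
\begin{equation}\label{eq:triple}
\liminf_{n\to\infty}\frac{v_n\log n}{\log\log\log n}>4000 .
\end{equation}
\end{theo}

This contains Theorem 1 of \cite{GGT}. Indeed, the hypotheses of that theorem provide, for each $k\ge1$, an index $r_k<k$ with $\Lambda_k>\Lambda_{r_k}/2$ and $m_k\ge(2\epsilon)^{-2m_{r_k}}$, where $m_0=0$. Iterating $k\mapsto r_k$ leads to $0$ within $\log^*m_k+O(1)$ steps. Hence $v_n\ge c\,2^{-\log^*n}$, which is far stronger than \eqref{eq:triple}.

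Enlarging the windows increases every $v_n$, so it preserves \eqref{eq:test}. Let us say that the model has a \emph{robust phase transition} if non-uniqueness holds for the same $\epsilon$ and weights and for every increasing sequence of odd windows $m_j'\ge m_j$. Thus \eqref{eq:test} implies a robust phase transition. Our second result is a near converse.

\begin{theo}\label{theo:unique}
Suppose that $\liminf_n v_n\log n=0$, or equivalently $\liminf_k\Lambda_k\log m_k=0$. Then there is an increasing sequence of odd integers $m_j'\ge m_j$ such that the BK model with parameters $\epsilon$, $(\lambda_j)$, $(m_j')$ has a unique $g$-measure.
\end{theo}

We give three applications. The first is an explicit choice of windows for arbitrary weights.

\begin{coro}\label{cor:any}
For any $\epsilon$ and any weights, there are multiple $p$-measures provided that, for all large $k$,
\[
\log m_k\ge\frac{5000}{\beta\Lambda_k}\log\log\frac1{\Lambda_k}.
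\]
\end{coro}

\begin{coro}\label{cor:geo}
Let $\lambda_j=(1-s)s^{j-1}$ with $s\in(0,1)$, and let $\log m_j=K^{j+o(j)}$ with $K>1$. There is a robust phase transition if $K>1/s$, and there is none if $K<1/s$.
\end{coro}

The result of \cite{BK} requires $s>2/3$. For $s=2/3$ and $\epsilon=1/4$, Corollary 1 of \cite{GGT} takes $m_{j+1}=577^{m_j}$, whereas $m_j\approx\exp(1.51^j)$ is enough. The last corollary shows that the windows need not be sparse at all.

\begin{coro}\label{cor:dense}
Let $m_j=2j-1$ and $\lambda_j\asymp j^{-1}(\log j)^{-1-\gamma}$ with $\gamma>0$. There is a robust phase transition if $\gamma<1$, and there is none if $\gamma>1$.
\end{coro}

Two questions remain open. First, we do not know whether $\liminf v_n\log n>0$ implies non-uniqueness. If it does, then by Theorem \ref{theo:unique} it characterizes robust phase transition. Second, Theorem \ref{theo:unique} does not assert uniqueness for the original windows $(m_j)$. In particular, it does not decide the question of \cite{BHS} whether an attractive function with variations in some $\ell^q$ can have several $g$-measures.

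\section{Couplings and influences}\label{sec:tools}

\paragraph{{\bf The extremal measures}}
Let $(U_t)_{t\in\Z}$ be i.i.d.\ uniform on $(-1,1)$, and let $\F_t=\sigma(U_s:s\le t)$. The chain can be generated by the monotone update
\begin{equation}\label{eq:update}
X_t=\sgn\Big(U_t+\beta\sum_j\lambda_jM_j(t)\Big).
\end{equation}
We use the following standard facts on attractive functions \cite{Hul,GT}. Set $X_t=+1$ for $t\le-t_0$ and run a monotone update afterwards. As $t_0\to\infty$, these processes decrease to a stationary process whose law $\mu^+$ is a $p$-measure. It is ergodic, being a factor of an i.i.d.\ sequence. Every $p$-measure lies stochastically between $\mu^+$ and its mirror image $\mu^-$, which is also a $p$-measure. Hence uniqueness holds if and only if $\int x_0\,d\mu^+\le0$.

\medskip
\paragraph{{\bf Influences}}
Let $U=(U_1,\ldots,U_d)$ and let $f:(-1,1)^d\to\{0,1\}$ be Borel and nondecreasing. The \emph{influence} $I_i$ is the probability that $f$ is not constant on the line through $U$ in direction $i$. The next lemma is a form of the theorem of \cite{KKL,BKKKL}. We recall the proof to make the constant explicit.

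\begin{lemma}\label{lem:kkl}
If $I_i\le\delta<1$ for all $i$, then $\sum_iI_i\ge\frac15\Var(f(U))\log(1/\delta)$.
\end{lemma}

\begin{proof}
Expand each $(1+U_i)/2$ in base $2$, and regard $f$ as a function of the resulting fair bits. Let $\iota_a$ be the probability that flipping bit $a$ changes $f$. By monotonicity, $\iota_a\le2^{1-r}I_i$ if $a$ is the $r$-th digit of coordinate $i$. Thus $\iota_a\le\delta$ and $\sum_a\iota_a\le2\sum_iI_i$.

In the Walsh basis, the function $f_a=\sum_{S\ni a}\hat f(S)\chi_S$ has modulus $1/2$ with probability $\iota_a$ and vanishes otherwise. Bonami's inequality $\sum_S3^{-|S|}\hat F(S)^2\le\|F\|_{4/3}^2$ (see \cite[Chapter 9]{OD}) therefore gives $\sum_{S\ni a}3^{-|S|}\hat f(S)^2\le\iota_a^{3/2}/4$. Define $k>0$ by $3^{4k}=1/\delta$. Since $1/|S|\le1/k+3^{k-|S|}$ and $3^k\sqrt\delta=3^{-k}\le1/k$,
\[
\Var f=\sum_a\sum_{S\ni a}\frac{\hat f(S)^2}{|S|}\le\sum_a\frac{\iota_a}4\Big(\frac1k+3^k\sqrt\delta\Big)\le\frac1k\sum_iI_i .
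\]
Finally, $4\log3<5$.
\end{proof}

\paragraph{{\bf Decision trees}}
Our functions may have large influences. We remove these by revealing the influential coordinates, as in the regularity lemmas of \cite{Hat,Jon} and the robust sharp threshold theorem of \cite{Lif}. A \emph{decision tree} reveals coordinates of $U$ one at a time, and each choice depends on the values already seen. We write $U+h$ for $(U_1+h,\ldots,U_d+h)$.

\begin{lemma}\label{lem:tree}
Let $a\ge0$, $0\le h_0\le H\le\beta-a$ and $\delta\in(0,1)$. Let $f:\R^d\to\{0,1\}$ be Borel and nondecreasing. Assume that, in each variable, $f$ is constant on $(-\infty,-a)$ and on $(a,\infty)$. Assume also that $\P(f(U+h_0)=1)\ge2/5$. Then there are a decision tree revealing on average at most $2/(\epsilon\delta^2)$ coordinates, and an event $G$ determined by this tree, such that
\[
\P(G)\ge\tfrac14,\qquad \P\big(G,\ f(U+H)=0\big)\le\delta^{(H-h_0)/50}.
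\]
\end{lemma}

\begin{proof}
We shift all unrevealed coordinates by a common amount $h$, initially $h_0$. A revealed coordinate keeps the shift it had when it was revealed. Given the revealed values, let $\pi$ be the probability that $f=1$ at the shifted point, and let $I_i$ be the influences of the unrevealed coordinates. Repeatedly apply the first of the following rules that is applicable.
\begin{enumerate}
\item If $\pi\le1/5$, stop and reject.
\item If $h=H$, stop and accept.
\item If some $I_i\ge\delta$, reveal the first such coordinate.
\item Raise $h$ until $h=H$ or some $I_i$ reaches $\delta$.
\end{enumerate}
The $I_i$ are continuous in $h$, so the procedure is well defined and has at most $2d+2$ steps. Let $G$ be the event of acceptance.

If $f$ is not constant along a coordinate line, its jump occurs at a value of $U_i$ in $[-\beta,\beta]$. During step (4), Lemma \ref{lem:kkl} therefore gives
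\[
\frac{d\pi}{dh}=\frac12\sum_iI_i\ge\frac1{10}\pi(1-\pi)\log\frac1\delta\ge\frac1{50}(1-\pi)\log\frac1\delta .
\]
Step (3) preserves the conditional mean of $\pi$. So $(1-\pi)\delta^{-(h-h_0)/50}$ is a supermartingale. On $G$, the conditional probability of $f(U+H)=0$ is at most the final value of $1-\pi$. This proves the second bound.

Moreover $\pi$ is a submartingale, so $\frac25\le\frac15+\frac45\P(G)$, which is the first bound. Finally, in step (3) the events $U_i>\beta$ and $U_i<-\beta$ each have probability $\epsilon$, and they lead to values of $\pi$ that differ by $I_i\ge\delta$. Each such step thus increases the conditional mean of $\pi^2$ by at least $\epsilon\delta^2/2$. Step (4) does not decrease $\pi^2$, and $\pi^2\le1$. The bound on the number of revealed coordinates follows.
\end{proof}

The next lemma says that a selection of starting times based on the past cannot avoid the translates of $G$.

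\begin{lemma}\label{lem:shift}
Split a finite set of times into $B$ blocks. Attach to each block a decision tree revealing on average at most $Q$ coordinates, where $Q\ge1$, and an event determined by that tree. For $s$ in the block, let $G_s$ be this event evaluated on $(U_{s+1},U_{s+2},\ldots)$. Let $w_s$ be $\F_s$-measurable with $0\le w_s\le1/N$ and $\sum_sw_s\le1$. Then
\[
\E\Big[\Big(\sum_sw_s\big(\1_{G_s}-\P(G_s)\big)\Big)^2\Big]\le\frac{3BQ^2}{N}.
\]
\end{lemma}

\begin{proof}
Let $\xi_s=\1_{G_s}-\P(G_s)$, and let $J_s$ be the set of times revealed by the tree started at $s$. Put $\rho_s(t)=\P(t\in J_s)$. Within a block, $\rho_s(t)$ depends only on $t-s$. Hence $\sum_s\rho_s(t)\le BQ$ for every $t$.

For $s<s'$, let $\mathcal H$ be generated by $\F_{s'}$ and the run of the tree started at $s$. Replace the variables $U_t$ with $t\in J_s$ by fresh copies. The resulting sequence after time $s'$ is i.i.d.\ and independent of $\mathcal H$. The tree started at $s'$ gives the same answer on both sequences unless, on the new one, it reveals a time in $J_s$. Therefore $|\E[\xi_{s'}\mid\mathcal H]|\le\sum_{t\in J_s}\rho_{s'}(t)$. Since $w_sw_{s'}\xi_s$ is $\mathcal H$-measurable and $J_s$ is independent of $w_s$,
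\[
\sum_{s'>s}\E[w_sw_{s'}\xi_s\xi_{s'}]\le\frac{BQ}N\,\E\big[w_s|J_s|\big]\le\frac{BQ^2}N\,\E[w_s].
\]
Sum over $s$. The diagonal terms contribute at most $1/N$.
\end{proof}

\section{Proof of Theorem \ref{theo:main} and Corollaries \ref{cor:any}--\ref{cor:dense}}\label{sec:proof1}

In this section $X$ equals $+1$ up to some time $-t_0<0$ and follows \eqref{eq:update} afterwards. It is adapted, and at all times $X_t$ is at least the right-hand side of \eqref{eq:update}. All estimates are uniform in $t_0$. Put $S_m=\sum_{-m<t\le0}X_t$, and call $m$ \emph{good} if $S_m\ge m/\log m$. The key step transfers goodness from a long window to a shorter one.

\begin{prop}\label{prop:step}
Let $D,\ell,m$ be integers with $D\ge D_0(\epsilon)$ and $D^{1/4}\le m\le\ell\le D/(16\log D)$. Let $0\le H\le v_\ell$. Let $\mathcal A$ be the event that $D$ is good and
\[
\beta\sum_{j:\,m_j>\ell}\lambda_jM_j(t)\ge H\qquad\text{for all }t\in(-D,0].
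\]
Then $\P(\mathcal A,\ m\text{ is not good})\le10\,m^{-H/250}$.
\end{prop}

\begin{proof}
Put $h_0=4/\log m$. We may assume $H\ge h_0$, since otherwise the bound exceeds $1$.

\emph{The restarted chain.} For $d\ge m$ and $x\in\R^d$, set $y_t=0$ for $t\le0$ and
\[
y_t=\sgn\Big(x_t+\beta\sum_{j:\,m_j\le\ell}\lambda_j\sgn\sum_{i=1}^{m_j}y_{t-i}\Big),\qquad 1\le t\le d.
\]
Let $\Sigma(x)=\sum_{d-m<t\le d}y_t$ and $f_d(x)=\1\{\Sigma(x)\ge3m/\log m\}$. The function $\Sigma$ is odd and nondecreasing, so $\P(\Sigma(U)\ge0)\ge1/2$. Replace $U$ by $U+h_0$. No $y_t$ decreases. Moreover, $y_t$ changes from $-1$ to $+1$ whenever $U_t$ falls in a certain interval of length $h_0$ determined by the past. Hence $\Sigma(U+h_0)-\Sigma(U)$ is at least twice a binomial variable with parameters $m$ and $h_0/2$. It follows that $\P(f_d(U+h_0)=1)\ge2/5$ for large $m$.

Apply Lemma \ref{lem:tree} with $a=\beta-v_\ell$ and $\delta=m^{-1/5}$. We obtain a tree revealing on average at most $Q=2m^{2/5}/\epsilon$ coordinates, and an event $G$ with
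\begin{equation}\label{eq:G}
\P(G)\ge\tfrac14,\qquad\P\big(G,\ f_d(U+H)=0\big)\le e^{4/250}m^{-H/250}.
\end{equation}

\emph{Peaks.} Call $s$ a \emph{peak} if $\sum_{s-r<t\le s}X_t\ge0$ for all $1\le r\le\ell$. This event belongs to $\F_s$. If $D$ is good, the walk $s\mapsto\sum_{-D<t\le s}X_t$ has height at least $D/\log D-2\ell$ at time $-2\ell$. Its first visit to any height $\ge\ell$ is a peak. So on $\mathcal A$ the interval $(-D,-2\ell]$ contains at least $N=\lceil D/(2\log D)\rceil$ peaks. Put $w_s=1/N$ if $s$ is one of the first $N$ peaks in this interval, and $w_s=0$ otherwise.

Cut $(-D,-2\ell]$ into $B\le D/b+1$ intervals of length at most $b=\lfloor m/\log m\rfloor$. If the block of $s$ ends at $-d$, let $G_s$ be the event $G$ associated with $f_d$, evaluated on $(U_{s+1},\ldots,U_{s+d})$. Put $\phi_s=f_d(U_{s+1}+H,\ldots,U_{s+d}+H)$.

\emph{Domination.} Suppose that $\mathcal A$ holds and that $s\in(-D,-2\ell]$ is a peak. Let $y$ be the sequence used to compute $\phi_s$. We claim that $X_{s+t}\ge y_t$ for $1\le t\le d$, and we argue by induction on $t$. For a window of length at most $\ell$, the part lying in $(-\infty,s]$ has a nonnegative $X$-sum, because $s$ is a peak. On the remaining part, $X$ dominates $y$ by induction. The longer windows contribute at least $H$ in \eqref{eq:update}. This proves the claim.

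Since $-b<s+d\le0$, the equality $\phi_s=1$ now implies $S_m\ge3m/\log m-2b\ge m/\log m$. Thus, if $\mathcal A$ holds and $m$ is not good, then $\phi_s=0$ whenever $w_s>0$. On $\mathcal A$ we also have $\sum_sw_s\P(G_s)\ge1/4$. Therefore
\[
\Big|\sum_sw_s\big(\1_{G_s}-\P(G_s)\big)\Big|\ge\frac18\qquad\text{or}\qquad\sum_sw_s\1\{G_s,\ \phi_s=0\}\ge\frac18 .
\]
By Lemma \ref{lem:shift}, the first event has probability at most
\[
192BQ^2/N\le C\epsilon^{-2}m^{-1/5}\log^2m\le m^{-1/6}\le m^{-H/250}.
\]
Since $w_s$ is independent of $(G_s,\phi_s)$, Markov's inequality and \eqref{eq:G} bound the probability of the second event by $9m^{-H/250}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Under \eqref{eq:triple} we have $n^{-v_n/4000}\le(\log\log n)^{-1-\eta}$ for some $\eta>0$ and all large $n$, and this gives \eqref{eq:test}. So assume \eqref{eq:test}, and put
\[
n_i=2^{2^i},\qquad K_i=2^{i+4}\ge16\log n_i,\qquad\delta_i=n_i^{-v_{n_i}/2000}.
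\]
For $n\in(n_i,n_{i+1}]$ we have $n^{-v_n/4000}\ge\delta_i$. The sum of $1/(n\log n)$ over this interval tends to $\log2$. Hence $\sum_i\delta_i<\infty$. In particular $v_{n_i}\ge1/\log n_i$ for large $i$. From now on $i$ is large.

\emph{Choice of scales.} The interval $(n_{i-1},n_i]$ contains $\lfloor2^{i-1}/(2i+8)\rfloor$ consecutive intervals of the form $(\ell,K_i^2\ell]$. If $v$ decreased by a factor $0.9$ or smaller across each of them, then $v_{n_i}$ would be less than $1/\log n_i$. So we can choose $\ell_i$ with
\begin{equation}\label{eq:gap}
n_{i-1}\le\ell_i,\qquad K_i^2\ell_i\le n_i,\qquad v_{K_i^2\ell_i}\ge0.9\,v_{\ell_i}.
\end{equation}
Put $D_i=K_i\ell_i$. Let $\mathcal G_i$ be the event that $D_i$ is good and that, among the windows $m_j\in(\ell_i,\ell_{i+1}]$, those that are not good carry at most one tenth of the weight.

\emph{The field.} A good window $m_j>K_iD_i$ has $S_{m_j}\ge16D_i$. Shifting it by at most $D_i$ changes its sum by at most $2D_i$, so $M_j(t)=1$ for all $t\in(-D_i,0]$. By \eqref{eq:gap}, the windows in $(\ell_i,K_iD_i]$ carry at most one tenth of the weight of those longer than $\ell_i$. Hence, on $\bigcap_{k\ge i}\mathcal G_k$,
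\[
\beta\sum_{j:\,m_j>\ell_i}\lambda_jM_j(t)\ge(1-2\cdot0.2)\,v_{\ell_i}\ge\tfrac12v_{n_i}\qquad\text{for all }t\in(-D_i,0].
\]

\emph{Descent.} Apply Proposition \ref{prop:step} with $D=D_{i+1}$, $\ell=\ell_{i+1}$ and $H=v_{n_{i+1}}/2$. By the last display, $\mathcal A$ contains $\bigcap_{k>i}\mathcal G_k$. Every $m\in(\ell_i,\ell_{i+1}]$ satisfies $m\ge n_{i+1}^{1/4}\ge D_{i+1}^{1/4}$, so
\[
\P\Big(\bigcap_{k>i}\mathcal G_k,\ m\text{ is not good}\Big)\le10\,\delta_{i+1}.
\]
We use this for $m=D_i$, and for the windows $m_j$ through Markov's inequality. This gives $\P(\mathcal G_i^c\cap\bigcap_{k>i}\mathcal G_k)\le110\,\delta_{i+1}$.

All large $m\ge4t_0$ are good, so $\mathcal G_k$ holds surely for large $k$. Decomposing according to the largest $k$ for which $\mathcal G_k$ fails, we get $\P(\mathcal G_i^c)\le110\sum_{k>i}\delta_k$. Fix $i$, independently of $t_0$, so that this is at most $1/4$. Letting $t_0\to\infty$ yields $\mu^+(S_{D_i}>0)\ge3/4$. By symmetry $\mu^-(S_{D_i}>0)\le1/4$, so $\mu^+\ne\mu^-$.
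\end{proof}

\begin{proof}[Proof of the corollaries]
Let $y_k$ be the lower bound on $\log m_k$ in Corollary \ref{cor:any}. The function $y/\log\log y$ is eventually increasing. Hence, for $m_k\le n<m_{k+1}$, the ratio in \eqref{eq:triple} is at least $\beta\Lambda_ky_k/\log\log y_k$, which tends to $5000$. This proves Corollary \ref{cor:any}.

In Corollary \ref{cor:geo} we have $\Lambda_k\log m_k=(sK)^{k+o(k)}$ and $\log\log(1/\Lambda_k)\sim\log k$. Corollary \ref{cor:any} applies to all $m'_j\geq m_j$ if $sK>1$, and Theorem \ref{theo:unique} applies if $sK<1$. In Corollary \ref{cor:dense} we have $v_n\asymp(\log n)^{-\gamma}$, and the two theorems apply directly.
\end{proof}

\section{Proof of Theorem \ref{theo:unique}}\label{sec:proof2}

We choose the windows in stages. Each stage is provided by the following statement.

\begin{prop}\label{prop:stage}
Assume $\liminf\Lambda_k\log m_k=0$, and let $m_1'<\cdots<m_{k_0}'$ be given. One can choose $k_2>k_0$, further increasing odd windows $m_j'\ge m_j$ for $k_0<j\le k_2$, and $L>m'_{k_0}$, such that $\mu^+(S_L<0)\ge1/10$ for every choice of the windows with index $j>k_2$.
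\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:unique}]
Start with $m_1'=m_1$ and apply Proposition \ref{prop:stage} repeatedly. In the resulting model, $\mu^+(S_L<0)\ge1/10$ for arbitrarily large $L$. By the ergodic theorem, $\int x_0\,d\mu^+\le0$. Hence the $g$-measure is unique.
\end{proof}

The idea is to give most of the remaining weight to windows of length about $L$. These switch sign at a rate exponentially small in $L$. A field of size $o(1/L)$ changes this rate by at most a bounded factor, and windows of length $e^{cL}$, with $c$ small, merely follow the switches.

\medskip
\paragraph{{\bf The auxiliary chains}}
Put $\ell=m'_{k_0}$ and fix $k_1$ with $\Lambda_{k_1}\le\Lambda_{k_0}/5$. Set
\[
w=\beta(\Lambda_{k_0}-\Lambda_{k_1}),\qquad u_1=\beta\Lambda_{k_1}\le w/4,\qquad r=2(k_1-k_0).
\]
For a large odd $L$, the \emph{main windows} are $m_j'=L-2(k_1-j)\in[L-r,L]$ for $k_0<j\le k_1$. Put $R=\lfloor L^{3/2}\rfloor$. From now on $M_j$ refers to the windows $m_j'$. The positive constants $c,C,c_1,c_2,A,K$ depend on the data fixed so far, but not on $L$ or on the parameter $u$ below.

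Under $\P_u$, let $(\omega_t)_{t\in\Z}$ be i.i.d.\ symbols in $\{+,-,1,\ldots,k_1\}$, with natural filtration $(\F_t)$. The symbol $j$ has probability $\beta\lambda_j$, and the symbol $\pm$ has probability $\epsilon+(u_1\pm u)/2$. We allow $|u|\le u_1+\min(\epsilon,w/4)$. A sequence $Y$ \emph{follows the rule} if $Y_t=\pm1$ when $\omega_t=\pm$, and $Y_t=M_j(t)$ when $\omega_t=j$.

Let $Z^\pm$ follow the same rule, except that the majorities over the main windows are replaced by $\pm1$. Call a run of $\ell$ symbols from $\{+,-\}$ a \emph{renewal}. After a renewal, $Z^\pm$ no longer depends on the earlier symbols. This defines stationary processes $Z^-\le Z^+$. They are Markov chains of order $\ell$ with transition probabilities at least $\epsilon/2$.

Since $w+u\ge w/2$, the chain $Z^+$ dominates a symmetric chain. Its majorities thus have nonnegative mean, and $\E_uZ_0^+\ge w/2$. Likewise $\E_uZ_0^-\le-w/2$. By the Poisson equation, the centred partial sums of $Z^\pm$ are within a bounded distance of a martingale with bounded increments. The Azuma-Hoeffding maximal inequality gives
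\begin{equation}\label{eq:conc}
\P_u\Big(\max_{n'\le n}\Big|\sum_{t=1}^{n'}(Z_t^\pm-\E_uZ_0^\pm)\Big|\ge x\ \Big|\ \F_0\Big)\le Ce^{-cx^2/n},
\end{equation}
uniformly in the past.

There is a \emph{$\pm$-alarm} at $t$ if $\pm\sum_{t-m<s\le t}Z_s^\pm<0$ for some main window $m$. By \eqref{eq:conc},
\begin{equation}\label{eq:alarm}
\P_u(\pm\text{-alarm at }t\mid\F_{t-L})\le e^{-c_1L}.
\end{equation}
Let $a(u)=\P_u(+\text{-alarm at }0)$, and note that $a(u)\ge(\epsilon/2)^L$. A sequence is \emph{$\pm$-settled} at $t$ if it agrees with $Z^\pm$ on $(t-L,t]$. If it follows the rule, it then remains $\pm$-settled up to and including the next $\pm$-alarm. Let $Y^t$ equal $Z^+$ up to time $t$ and follow the rule afterwards. By monotonicity, $Z^-\le Y^t\le Z^+$.

\begin{lemma}\label{lem:settle}
For $|u|\le u_1$, we have $\P_u(Y^0\text{ is not settled at }R\mid\F_0)\le e^{-c\sqrt L}$.
\end{lemma}

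\begin{proof}
Write $Y=Y^0$. We claim that for each $s\ge0$, given $\F_s$, the process $Y$ is settled at some time in $[s+L,s+3L]$ with probability at least $c$. The claim implies that $Y$ is settled at some time in $[L,R]$, except with probability $e^{-cR/L}$. By \eqref{eq:alarm}, an alarm occurs in $[L,R]$ with conditional probability at most $2Re^{-c_1L}$. So the lemma follows from the claim.

We use only that $Z^-\le Y\le Z^+$, so we may take $s=0$. Fix the past. Put $\eta=K/\sqrt L$ and $\Sigma=\sum_{0<t\le L}Y_t$. We can couple $\P_{u-\eta}$ and $\P_{u+\eta}$ so that, independently at each time, a $-$ is turned into a $+$ with probability $\eta$. Each such change in $(0,L]$ raises $\Sigma$ by at least $2$. Hence, for large $L$,
\[
\P_{u+\eta}\big(\Sigma\ge K\sqrt L/2\big)+\P_{u-\eta}\big(\Sigma\le-K\sqrt L/2\big)\ge0.9.
\]
Suppose that the first term is at least $0.45$; the other case is symmetric. Let $\rho$ be the end of the first renewal contained in $(L,\infty)$. Take $K$ large. By \eqref{eq:conc}, the following three events hold together with $\P_{u+\eta}$-probability at least $1/4$:
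\[
\Sigma\ge\frac{K\sqrt L}2,\qquad\rho\le L+\sqrt L,\qquad\max_{n\le3L}\Big|\sum_{t=1}^n(Z_t^+-\E_{u+\eta}Z_0^+)\Big|\le\frac{K\sqrt L}{20}.
\]
Assume that they hold, and let $L\le t\le\rho+L$. If the main majorities of $Y$ equal $+1$ at all steps in $(L,t]$, then $Y=Z^+$ on $(\rho-\ell,t]$. Consequently
\[
\sum_{(t-L,t]}Y\ge\Sigma+\sum_{(L,t]}Z^+-2\sqrt L-\sum_{(0,t-L]}Z^+\ge\Big(\frac K2-\frac{3K}{20}-2\Big)\sqrt L>r.
\]
So the main majorities also equal $+1$ at step $t+1$. By induction, $Y$ is $+$-settled at time $\rho+L\le3L$.

The density of $\P_{u+\eta}$ with respect to $\P_u$ on $(0,3L]$ has second moment at most $(1+C\eta^2)^{3L}\le e^{3CK^2}$. The claim follows from the Cauchy-Schwarz inequality.
\end{proof}

\paragraph{{\bf The switching rate}}
Choose $A$ so that an interval of length $(A-2)L$ contains no renewal with probability at most $(\epsilon/2)^{2L}$. Let $F_t$ be the event that
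\begin{enumerate}
\item[(a)] there is a renewal in $(t-AL,t-2L]$;
\item[(b)] there is a $+$-alarm at $t$, and none in $[t-L,t)$;
\item[(c)] $Y^t$ is $-$-settled at $t+R$.
\end{enumerate}
This event depends only on the symbols in $(t-AL,t+R]$. Put $q(u)=\P_u(F_0)\le a(u)$.

\begin{lemma}\label{lem:rate}
Let $|u|,|u'|\le u_1$. Then $q(u)\ge c\,a(u)/L^2$. If moreover $|u-u'|\le c_2/L$, then $q(u')\le3q(u)$.
\end{lemma}

\begin{proof}
Write $a=a(u)$. Appending at most $r$ symbols $-$ to a main window with negative sum shows that $\P_u(\sum_{(-L,0]}Z^+<0)\ge ca$. Let $E$ be the event that $\sum_{(-n,0]}Z^+\le0$ for all $1\le n\le L$.

We use the cycle lemma \cite{DM}: a word with nonpositive sum has a cyclic rotation all of whose suffixes have nonpositive sum. To see this, end the word at a minimum of its partial sums. Rotating a word changes its probability under $Z^+$ by a bounded factor, since only boundedly many transitions are affected. Hence $\P_u(E)\ge ca/L$.

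Let $E'$ be the event that $\omega_1=\cdots=\omega_\ell=-$, that $\sum_{(0,n]}Z^-\le0$ for all $n\le L$, and that $Z^-$ has a negative sum on every subinterval of $(0,R]$ whose length is a main window. Force a large but fixed number of initial symbols $-$, and then apply \eqref{eq:conc}. This gives $\P_u(E'\mid\F_0)\ge c$.

The event $E$ implies a $+$-alarm at $0$. Remove from $E\cap E'$ the outcomes that have a $+$-alarm in $[-2L,-L]$, and those for which (a) fails for some $t\in(-L,0]$. By \eqref{eq:alarm} and the choice of $A$, we remove probability at most $ae^{-cL}$. On the remaining event, let $t$ be the first $+$-alarm in $(-L,0]$. Then (a) and (b) hold.

Since $Y^t\le Z^+$, the sums of $Y^t$ over $(-n,0]$ are nonpositive for $n\le L$. The windows are odd, so $E'$ shows by induction that all main majorities of $Y^t$ equal $-1$ on $(0,R]$ and that $Y^t=Z^-$ there. Thus (c) holds. We conclude that $Lq(u)\ge ca/L-ae^{-cL}$, which proves the first assertion.

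Let $\Phi_1$ and $\Phi_2$ be the densities of $\P_{u'}$ with respect to $\P_u$ on $(-AL,0]$ and on $(0,R]$. For small $c_2$ we have $\Phi_1\le(1+Cc_2/L)^{AL}\le1.1$. Under $\P_{u'}$, $\log\Phi_2$ is a sum of $R$ independent terms, each bounded by $C/L$ and with mean at most $C/L^2$. Hoeffding's inequality gives $\P_{u'}(\Phi_2>2)\le e^{-c\sqrt L}$. The event $F_0$ implies a $+$-alarm at $0$, which is independent of $\Phi_2$. Therefore
\[
q(u')=\E_u[\Phi_1\Phi_2\1_{F_0}]\le1.1\big(2q(u)+a\,e^{-c\sqrt L}\big)\le3q(u),
\]
where the last step uses the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stage}]
Let $k_2\to\infty$ along a sequence for which $\Lambda_{k_2}\log m_{k_2}\to0$. Let $L$ be the least odd integer $\ge(2/c_1)\log m_{k_2}$, and let $N$ be the least odd integer $\ge e^{c_1L/2}$. Put $h=\beta\Lambda_{k_2}$, so that $hL\to0$. The \emph{long windows} are $m_j'=N+2(j-k_1)$ for $k_1<j\le k_2$. They lie in $[N,3N]$, because $N\ge m_{k_2}\ge k_2$. For large $k_2$, the windows chosen so far increase and satisfy $m_j'\ge m_j$.

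Choose the later windows arbitrarily. Generate the stationary process $X$ with law $\mu^+$ by the same rule as above, from i.i.d.\ symbols $\omega_t$ equal to $+$ or $-$ with probability $\epsilon$ each, and to $j\ge1$ with probability $\beta\lambda_j$. We derive two further sequences of symbols.
\begin{itemize}
\item $\omega^\uparrow$ replaces every $j>k_1$ by $+$. Its law is $\P_{u_1}$.
\item $\omega^\downarrow$ replaces $j\in(k_1,k_2]$ by $-$ and $j>k_2$ by $+$. After exchanging the two signs, its law is $\P_{u_1-2h}$.
\end{itemize}
An arrow indicates which sequence is used. We write $F_t^\uparrow$ for $F_t$ evaluated on $\omega^\uparrow$, and $F_t^\downarrow$ for $F_t$ evaluated on $\omega^\downarrow$ with the signs exchanged. Thus $F_t^\downarrow$ is a switch from $-$ to $+$ that begins with a $-$-alarm of $\omega^\downarrow$. By monotonicity,
\[
X\le Y^{t\uparrow}\le Z^{+\uparrow}\quad\text{for every }t,\qquad Z^{-\downarrow}\le Z^{-\uparrow}.
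\]
Put $q=q(u_1)$ and $n=\lfloor1/(4q)\rfloor$. Lemma \ref{lem:rate} and \eqref{eq:alarm} give
\begin{equation}\label{eq:n}
\P(F_t^\downarrow)\le3q,\qquad n\big(a(u_1)+a(u_1-2h)\big)\le CL^2,\qquad \tfrac15e^{c_1L}\le n\le CL^2(2/\epsilon)^L.
\end{equation}

\emph{Step 1: a switch occurs and is not reversed.} The events $F_t^\uparrow$ and $F_{t'}^\uparrow$ are disjoint if $0<|t-t'|\le L$, and independent if $|t-t'|>2R$. At intermediate distances their intersection has probability at most $a(u_1)e^{-c_1L}$. Since $N=o(n)$, the Bonferroni inequality and \eqref{eq:n} show that some $F_t^\uparrow$ with $t\in[0,n-5N]$ occurs with probability at least $\frac14-\frac1{32}-o(1)$.

For $t'\ge t+2N$, the events $F_t^\uparrow$ and $F_{t'}^\downarrow$ are independent. The probability that such a pair occurs with $t,t'\in[0,n]$ is at most $3n^2q^2/2\le3/32$. Hence, with probability at least $\frac18-o(1)$,
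\begin{equation}\label{eq:switch}
\text{there is }t\in[0,n-5N]\text{ for which }F_t^\uparrow\text{ occurs and no }F_{t'}^\downarrow\text{ with }t'\in[t+2N,n]\text{ occurs.}
\end{equation}

\emph{Step 2: typical events.} The following statements hold with probability $1-o(1)$.
\begin{enumerate}
\item[(T1)] No $+$-alarm of $\omega^\uparrow$ at a time $t\in[0,n]$ is followed by a $-$-alarm of $\omega^\uparrow$ in $[t+L,t+5N]$.
\item[(T2)] On every subinterval of $[0,n]$ with length in $[N,3N]$, the sum of $Z^{-\uparrow}$ is at most $-wN/4$. Every subinterval of $[0,n]$ of length at least $N/2$ contains a renewal of $\omega$.
\item[(T3)] The sequence $\omega^\downarrow$ has at most $L^3$ $-$-alarms in $[0,n]$. No two of them are at a distance in $[L,2R]$, and none lies in $[n-2R,n]$.
\item[(T4)] Each such alarm $t'$ satisfies (a) for $\omega^\downarrow$. The process that equals $Z^{-\downarrow}$ up to $t'$, and then follows the rule with $\omega^\downarrow$, is settled at $t'+R$.
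\end{enumerate}
Indeed, by \eqref{eq:alarm} and \eqref{eq:n}, (T1) fails with probability at most $CL^2Ne^{-c_1L}$. Statement (T2) fails with probability at most $CnNe^{-cN}$, by \eqref{eq:conc}. The mean number of alarms in (T3) is at most $CL^2$, and the rest of (T3) follows from \eqref{eq:alarm}. By Lemma \ref{lem:settle}, (T4) fails with probability at most $Cn(\epsilon/2)^{2L}+CL^2e^{-c\sqrt L}$.

\emph{Step 3: the long windows follow.} Assume (T1)--(T4), let $t$ be as in \eqref{eq:switch}, and put $s=t+5N$. The process $Y^{t\uparrow}$ is $-$-settled at $t+R$, and by (T1) it remains so until $s$. Hence $X\le Z^{-\uparrow}$ on $(t+R-L,s]$. By (T1) and (T2), the main and long majorities of $X$ equal $-1$ throughout $[t+4N,s]$. There is a renewal of $\omega$ in $[t+4N,s-L]$, so $X\le Z^{-\downarrow}$ on $(s-L,s]$. Also $\omega^\downarrow$ has no $-$-alarm in $[s-L,s]$, since $\omega^\uparrow$ has none.

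\emph{Step 4: the chain stays negative.} Let $Y$ equal $Z^{-\downarrow}$ up to $s$ and follow the rule with $\omega^\downarrow$ afterwards. By (T3), the $-$-alarms of $\omega^\downarrow$ in $(s,n]$ form clusters of diameter less than $L$, separated by more than $2R$. Suppose that $Y$ is $-$-settled at the first alarm $t'$ of a cluster. By (T4) it is settled at $t'+R$. It is not $+$-settled there, since $F_{t'}^\downarrow$ does not occur. So it is $-$-settled from $t'+R$ until the next cluster.

By induction over the clusters, $Y=Z^{-\downarrow}\le Z^{-\uparrow}$ at all but at most $RL^3=o(N)$ times in $(s,n]$. Moreover, $Y$ is $-$-settled at time $n$.

As long as the long majorities of $X$ equal $-1$, we have $X\le Y$. As long as $X\le Y$, the sum of $X$ over each long window is at most $-wN/4+2RL^3<0$, by (T2) and Step 3. By induction on time, $X\le Y$ on $(s-L,n]$. There is no $-$-alarm of $\omega^\downarrow$ at time $n$, so $\sum_{(n-L,n]}X<0$.

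By stationarity, $\mu^+(S_L<0)\ge\frac18-o(1)$, uniformly in the later windows. This exceeds $1/10$ for a sufficiently large $k_2$ in our sequence.
\end{proof}

\end{document}
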